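\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Almost-regular ramification data with arbitrary error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig, Leitner and Neftin asked whether every almost-regular family of ramification data of genus $1$, apart from four known exceptions, is realizable in all large degrees. We show that there is exactly one further exception: $[2^*][3^*][3,9,6^*]$ is not realizable in degrees congruent to $6$ modulo $12$. More generally, we solve the Hurwitz problem for all data of positive genus and Euclidean type whose error is at most a fixed proportion of the degree. In genus $0$ we determine which families of Euclidean type are realizable in infinitely many degrees.
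\end{abstract}
\maketitle

\section{Introduction}

A branched covering $f:X\to\PP^1$ of degree $n$, with $X$ compact and connected, determines a partition of $n$ over each branch point, namely the list of ramification indices. The Hurwitz problem asks which tuples of partitions arise in this way. We call a tuple $E=(E_1,\dots,E_r)$ of nontrivial partitions of $n$ \emph{ramification data of genus $g$} if
\[
2g-2=-2n+\sum_{j=1}^r\sum_{e\in E_j}(e-1)
\]
with $g$ a nonnegative integer, and \emph{realizable} if it comes from a covering.

The problem is solved when some partition has at most two parts \cite{EKS,BP}, and a recent preprint solves it in prime degree \cite{SWZ}. Small degrees have been enumerated by computer \cite{Zheng,Wang}. The known exceptions of positive genus and unbounded degree all lie close to the ramification data of Galois coverings by a torus.

To make this precise, call $[k_1,\dots,k_r]$ a \emph{Euclidean type} if, after deleting any entries equal to $1$, it is one of
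\[
[2,2,2,2],\qquad [3,3,3],\qquad [2,4,4],\qquad [2,3,6].
\]
Write $E_j=[A_j,k_j^*]$, where $A_j$ lists the entries different from $k_j$ and $k_j^*$ stands for the remaining entries. The \emph{error} $\eps$ of $E$ is the sum of all entries of $A_1,\dots,A_r$. An \emph{almost-regular family} is obtained by fixing $A_1,\dots,A_r$ and letting $n$ vary. These notions are those of K\"onig--Leitner--Neftin \cite{KLN}, except that we allow $k_j=1$, which amounts to allowing additional branch points.

The following data of genus $1$ are known to be nonrealizable, by work of Do--Zieve (see \cite{KLN}), Corvaja--Zannier \cite{CZ}, and Izmestiev--Kusner--Rote--Springborn--Sullivan \cite{IKRSS}:
\[
\begin{array}{ll}
\text{(A)}\ \ [2^*][2^*][2^*][1,3,2^*], & \qquad\text{(B)}\ \ [3^*][3^*][2,4,3^*],\\[2pt]
\text{(C)}\ \ [2^*][4^*][3,5,4^*], & \qquad\text{(D)}\ \ [2^*][3^*][5,7,6^*].
\end{array}
\]
The main theorem of \cite{KLN} says that every other family of genus $1$ is realizable in all large degrees if $\eps\le6$, or if $\eps\le 10$ and the type is $[2,2,2,2]$ or $[3,3,3]$. The same is proved there for type $[2,2,2,2]$ when all entries are at most $3$. Question~1.3 of \cite{KLN} asks whether this holds for every error. The answer is negative, because of the data
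\[
\text{(E)}\ \ [2^*][3^*][3,9,6^*]\quad\text{with } n\equiv6 \pmod{12}.
\]
The members of degree $18$ and $30$ lie within the range of the computer enumerations, but we have not found this infinite family in the literature. In genus $2$ there is also the known exception
\[
\text{(F)}\ \ [2^*][2^*][2^*][3,5,2^*],
\]
see \cite{MS,Zheng}. Our main result is that the list is now complete, in every positive genus, even if the error grows linearly with the degree.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $E$ be ramification data of Euclidean type, genus $g\ge1$, degree $n$ and error $\eps$, with $n\ge C\eps$. Then $E$ is realizable if and only if it is not one of {\rm (A)--(F)}, up to the order of the partitions.
\end{theorem}

We do not compute $C$. Some lower bound on $n$ is needed, as the sporadic exception $[2^8][1,3^5][8,8]$ in \cite{BP} shows.

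As an example, consider triangulations of the torus, with loops and multiple edges allowed, and prescribe the vertex degrees different from $6$ subject to Euler's formula. Every sufficiently large number of vertices then occurs, with two exceptions. The degrees $5,7$ never occur, and the degrees $3,9$ force an even number of vertices. The toroidal Eberhard theorems \cite{BJT,JJ} concern the related problem of finding a polyhedral map with prescribed irregular cells and \emph{some} number of regular ones.

The second half of Question~1.3 in \cite{KLN} concerns dessins, that is, preimages of a star tree joining a base point to $r-1$ of the branch points. A family of dessins is \emph{almost-regular} if each member can be turned into a dessin of error $0$ by adding and removing a bounded number of edges and isolated vertices \cite[Definition 2.2]{KLN}. This half has a positive answer.

\begin{theorem}\label{thm:dessins}
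In an almost-regular family of genus $1$ and Euclidean type, all but finitely many of the members not listed in {\rm (A)--(E)} are realized by a family of almost-regular dessins.
\end{theorem}

In genus $0$ one cannot expect all large degrees to occur, by results of Pascali--Petronio \cite{PP}. Theorem~1.4 of \cite{KLN} gives infinitely many degrees under the above bounds on $\eps$, except for $[2^*][1,3^*][2,2,6^*]$. We remove those bounds. (For recent work on a spherical type, see \cite{AK}.)

\begin{theorem}\label{thm:sphere}
An almost-regular family of genus $0$ and Euclidean type has infinitely many realizable members, except in the following cases, where it has none:
\begin{enumerate}
\item[(i)] $(k_1,k_2,k_3)=(2,4,4)$, all entries of $E_1,E_2,E_3$ are even, and $4\nmid n$;
\item[(ii)] $(k_1,k_2,k_3)=(2,3,6)$, all entries of $E_2,E_3$ are divisible by $3$, and exactly one entry of $E_1$ is odd;
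\item[(iii)] $(k_1,k_2,k_3)=(2,3,6)$, all entries of $E_1,E_3$ are even, and exactly one entry of $E_2$ is not divisible by $3$.
\end{enumerate}
\end{theorem}

The nonexistence in (i)--(iii) is an instance of the familiar obstruction coming from composition of coverings, which \cite{KLN} attributes to Zieve. What is new is that there is no other obstruction.

We regard a covering as a flat surface with cone points, as in \cite{PP,IKRSS}. Coverings are then lattice points in a space of flat surfaces. This idea goes back to Thurston \cite{Th} and is used for counting by Engel \cite{En} and Koziarz--Nguyen \cite{KN}. The existence of flat surfaces with prescribed cone angles is due to Masur--Smillie \cite{MS} and Gendron--Tahar \cite{GT}. Our task is to control the degree. To do so we look for a cylinder whose circumference is a primitive lattice vector, since lengthening it runs through all large degrees. The ``nested'' drawings of \cite{KLN} are examples of such cylinders. Whether the cylinder can be arranged comes down to one congruence, which fails for (E). The linear bound is obtained by assembling every surface from a finite list of pieces.

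Section~\ref{sec:prelim} sets up the dictionary with flat surfaces. Section~\ref{sec:pos} contains the constructions in positive genus, Section~\ref{sec:sphere} treats the sphere, and Section~\ref{sec:non} proves nonexistence.

\section{Preliminaries}\label{sec:prelim}

Fix a Euclidean type, with any entries $1$ listed last. Put $k=\max_j k_j$ and $\zeta=e^{2\pi i/k}$, and write $\mu_d$ for the group of $d$-th roots of unity.

\subsection{Defects}
A \emph{letter} is a pair $(j,a)$ with $1\le j\le r$, $a\ge1$ and $a\ne k_j$. Its \emph{order} is
\[
m=k\,(a/k_j-1),
\]
a nonzero integer greater than $-k$. The letter is a \emph{zero} if $m>0$ and a \emph{pole} if $m<0$. There are $\sum_j(k_j-1)\le8$ different poles. A \emph{defect} is a finite multiset of letters, and the defect of $E$ consists of the $(j,a)$ with $a\in A_j$. A defect $D$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] its orders sum to $2k\,h(D)$ for an integer $h(D)$, and
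\item[(b)] some integer $n$ satisfies $n\equiv\sum_{(j,a)\in D}a \pmod{k_j}$ for every $j$.
\end{enumerate}
Unions and differences of admissible defects are admissible. Since $\sum_j(1-1/k_j)=2$, the defect of ramification data of genus $g$ is admissible with $h=g-1$. The data are determined by their defect and degree, and the defect determines the degree modulo $k$.

The defects of (A)--(F) are called \emph{exceptional}. They are exactly the admissible defects whose list of orders is
\begin{equation}\label{eq:exc}
(1,-1);\qquad (3,-3)\text{ with $k=6$ and both letters in $E_3$};\qquad (3,1)\text{ with }k=2.
\end{equation}
Indeed, in the first and last cases both letters have $k_j=k$, and (b) forces them into the same partition.

\subsection{Flat surfaces and coverings}
Let $\Lambda=\ZZ[i]$ if $k\in\{2,4\}$ and $\Lambda=\ZZ[e^{2\pi i/3}]$ if $k\in\{3,6\}$. A vector of $\Lambda$ is \emph{primitive} if it belongs to a $\ZZ$-basis. Let $\Gamma$ be the group of maps $z\mapsto\xi z+\lambda$ with $\xi\in\mu_k$ and $\lambda\in\Lambda$, and let $\pi:\CC\to\CC/\Gamma=\PP^1$ be the quotient map. Choose distinct points $p_1,\dots,p_r$ such that $\pi$ has ramification index $k_j$ along $O_j=\pi^{-1}(p_j)$ and is unramified elsewhere. We may take
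\begin{equation}\label{eq:orbits}
\begin{array}{llll}
k=4: & O_1=\{\tfrac12,\tfrac i2\}+\Lambda, & O_2=\Lambda, & O_3=\tfrac{1+i}2+\Lambda;\\[3pt]
k=6: & O_1=\tfrac12\Lambda\setminus\Lambda, & O_2=\tfrac1{\sqrt{-3}}\Lambda\setminus\Lambda, & O_3=\Lambda.
\end{array}
\end{equation}

A \emph{flat surface} is a compact connected oriented surface $X$ with a Euclidean metric having finitely many interior cone points, together with an atlas on their complement $X^\circ$ whose transition maps are of the form $z\mapsto\xi z+b$ with $\xi\in\mu_k$, $b\in\CC$. A point has \emph{order} $m$ if its angle is $2\pi(1+m/k)$. The linear part of the holonomy is a character $\chi:\pi_1(X^\circ)\to\mu_k$, which takes the value $\zeta^m$ on a small loop around a point of order $m$. We say that $X$ has \emph{defect} $D$ if its cone points are labelled by the letters of $D$, with matching orders.

Such an $X$ is a \emph{$\Gamma$-surface} if the transition maps lie in $\Gamma$ and each cone point labelled $(j,a)$ develops to a point of $O_j$. For a closed $\Gamma$-surface, composing the charts with $\pi$ gives a branched covering $X\to\PP^1$. Its ramification index is $a$ at a cone point $(j,a)$, is $k_j$ at the other points over $p_j$, and is $1$ elsewhere. So it realizes the data with defect $D$ and degree
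\[
n=k\cdot\operatorname{area}(X)/\operatorname{area}(\CC/\Lambda).
\]
Conversely, any realization branched over the $p_j$ becomes a $\Gamma$-surface when local branches of $\pi^{-1}\circ f$ are used as charts.

A \emph{block} is a flat surface with two boundary circles $\delta_+,\delta_-$, both geodesic, whose holonomies in the boundary orientation are translations by $w$ and $-\eta w$, for some $w\ne0$ and $\eta\in\mu_k$. We call $w$ the \emph{circumference} and $\eta$ the \emph{twist}. The twist is well defined modulo the image of $\chi$. A flat cylinder is a block with twist $1$. A \emph{$\Gamma$-block} is a block that is a $\Gamma$-surface.

\subsection{A congruence}
Let $X$ be a flat surface whose cone points $P_i$ have letters $(j_i,a_i)$ and orders $m_i$. Let $\mu_d$ be the image of $\chi$, and put
\[
I=(1-e^{2\pi i/d})\Lambda .
\]
This ideal contains $1-\xi$ for all $\xi\in\mu_d$, and it is generated by these elements as $\xi$ runs over any generating set of $\mu_d$. A \emph{position} is a choice of points $c_i\in O_{j_i}$. The rotation about $c_i$ through the angle $2\pi a_i/k_{j_i}$ lies in $\Gamma$ and has translation part $(1-\zeta^{m_i})c_i$. Hence
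\[
S=\sum_i(1-\zeta^{m_i})\,c_i
\]
lies in $\Lambda$. If $X$ is a block, we call a nonzero $w\in\Lambda$ \emph{allowed} for $X$ if
\begin{equation}\label{eq:allowed}
S+(1-\eta)w\in I\quad\text{for some position.}
\end{equation}
This depends only on $\eta$ modulo $\mu_d$, and it does not refer to the actual circumference of $X$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item If the defect is admissible, then $S\in(1-\zeta)\Lambda$. In particular, if also $d=k$, then every $w$ is allowed.
\item A cone point of order divisible by $k$ contributes $0$ to $S$. Six cone points with the same letter and the same $c_i$ contribute an element of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking translation parts defines a homomorphism $t:\Gamma\to\Lambda/(1-\zeta)\Lambda$. The standard generators $x_j$ of $\Gamma$ are rotations through $2\pi/k_j$ about points of $O_j$, with $x_1\cdots x_r=1$. The rotation about $c_i$ is conjugate to $x_{j_i}^{a_i}$. By (b), the class of $S$ is therefore $\sum_j n\,t(x_j)=0$.

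(2) The first claim is clear, and it covers the case $d=1$. If $d\in\{2,3,4,6\}$, then $6\Lambda\subseteq I$.
\end{proof}

\section{Proofs of the main results for $g\ge1$}\label{sec:pos}

\subsection{Local surgeries}
An \emph{anchor} at a cone point $P$ is a simple closed polygonal path through $P$ in the interior of $X$, which meets no other cone point and whose development from $P$ back to $P$ is an embedded arc in $\CC$. In particular, the two ends of that arc are distinct. Anchors will be used to enlarge the angle at $P$.

The following surgeries are variants of standard ones, see \cite{KZ,EMZ,GT}. The points at which they are performed may have order $0$.

\begin{lemma}\label{lem:surgery}
The following changes can be made to a flat surface inside arbitrarily small discs about the given interior points.
\begin{enumerate}
\item[(S1)] Raise the orders of two distinct points by $k$ each. This can be done so that $\chi$ becomes surjective.
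\item[(S2)] Raise the order of a point $P$ by $2k$, and create an anchor at $P$.
\item[(S3)] For $0<p<k$, raise the order of a zero $P$ by $2p$, and create two points of order $-p$ and an anchor at $P$.
\item[(S4)] For $0<c\le k/2$, replace a point of order $0$ by two points of orders $2k+c$ and $-c$.
\end{enumerate}
In each case the image of $\chi$ can only grow, and the twist of a block is preserved.
\end{lemma}

\begin{proof}
(S1) Let the points be $P$ and $Q$. Take short directed segments $PP'$ and $Q'Q$ which have the same vector in suitable charts. Cut along both and glue them crosswise. This joins $P$ to $Q'$ and $Q$ to $P'$, adding $2\pi$ to both angles. Turning the second segment about $Q$ through $2\pi/k$ multiplies the value of $\chi$ on a loop through the new handle by $\zeta^{\pm1}$. So this value can be made equal to $\zeta$.

(S2) Remove a small thin parallelogram with an acute vertex at $P$, and glue opposite sides of the hole by translations. The four vertices become one, and the angle at $P$ grows by $3\cdot2\pi-2\pi=4\pi$. Any side is an anchor.

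(S3) Let $\theta=2\pi(1-p/k)$, and cut along a short segment $PQ$. On each side of the cut do the following. If $\theta\le\pi$, attach an isosceles triangle with base $PQ$ and apex angle $\theta$ (a segment if $\theta=\pi$). If $\theta>\pi$, remove an isosceles triangle with base $PQ$ and apex angle $2\pi-\theta$. Then glue the two legs to each other. Each apex becomes a point of angle $\theta$. The points $P$ and $Q$ are identified, and the angle at $P$ grows by $2\pi+2(\pi-\theta)=4\pi p/k$.

A glued pair of legs is a segment from $P$ to an apex. Cut open along this segment, a thin neighbourhood of it (tapering at $P$) embeds in a plane sector of angle $\theta<2\pi$, with one copy of $P$ on each side of the sector. A simple polygonal arc in this neighbourhood joining the two copies is an anchor.

(S4) Cut along a short broken line $uvu'$ with legs of equal length, which makes the angle $2\pi c/k$ on one side of $v$. Glue together the two edges on the other side, which creates a point of order $-c$. Glue two opposite sides of a rectangle to the two remaining edges, compatibly with the orientations, and glue the other two sides of the rectangle to each other. Then $u$, $u'$, the remaining copy of $v$ and the corners of the rectangle form one point. Its angle is $6\pi+2\pi c/k$, so its order is $2k+c$.

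All gluing maps have linear part in $\mu_k$. The complement of the small discs is unchanged and carries the whole fundamental group of the original $X^\circ$. This gives the last assertion.
\end{proof}

\subsection{A method for turning flat surfaces into coverings}
The next proposition shows that \eqref{eq:allowed} is the only obstruction to approximating a large flat surface by a $\Gamma$-surface.

\begin{proposition}\label{prop:round}
Let $X$ be a flat surface of defect $D$.
\begin{enumerate}
\item Suppose that $X$ is a block with disjoint anchors at some of its cone points. For every allowed $w$ with $|w|$ sufficiently large, there is a $\Gamma$-block of defect $D$ and circumference $w$ with disjoint anchors at the same cone points.
\item Suppose that $X$ is closed and $S\in I$ for some position. For every $L>0$ there is a closed $\Gamma$-surface of defect $D$ in which the ball of radius $L$ about each cone point is an embedded Euclidean cone.
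\item If $X$ is a closed $\Gamma$-surface, then $S\in I$ for some position.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), rescale $X$ to have circumference $1$. In the closed case, omit all references to $\delta_\pm$, put $\eta=1$, and let $w$ be any nonzero element of $\Lambda$. Choose standard generators of $\pi_1(X^\circ)$, with $\gamma_i$ a loop around $P_i$ and with the relation
\begin{equation}\label{eq:rel}
\prod_s[\alpha_s,\beta_s]\cdot\prod_i\gamma_i\cdot\delta_+\delta_-=1 .
\end{equation}

\emph{The holonomy.} Send $\gamma_i$ to the rotation about $c_i$ with linear part $\zeta^{m_i}$, and $\delta_+,\delta_-$ to the translations by $w,-\eta w$. Send $\alpha_s,\beta_s$ to any elements of $\Gamma$ with linear parts $\chi(\alpha_s),\chi(\beta_s)$. The left side of \eqref{eq:rel} becomes a translation by some $\tau\in\Lambda$. Since $\mu_d$ acts trivially on $\Lambda/I$, we have
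\[
\tau\equiv S+(1-\eta)w\pmod I .
\]
Applied to the holonomy of a closed $\Gamma$-surface, for which $\tau=0$, this proves (3).

In cases (1) and (2) we may assume $\tau\in I$. Moving $c_i$ by $\lambda\in\Lambda$ changes $\tau$ by a fixed unit times $(1-\zeta^{m_i})\lambda$. Changing the translation parts assigned to $\alpha_s,\beta_s$ by $\lambda,\lambda'$ changes $\tau$ by a fixed unit times $(1-\chi(\beta_s))\lambda-(1-\chi(\alpha_s))\lambda'$. These changes add up, and together they give all of $I$. So we can achieve $\tau=0$. We obtain a homomorphism $\rho_0:\pi_1(X^\circ)\to\Gamma$ with linear part $\chi$ and the prescribed values on $\delta_\pm$, such that $\rho_0(\gamma_i)$ fixes a point $c_i\in O_{j_i}$.

\emph{Configurations.} Triangulate $X$ by Euclidean triangles, with the cone points among the vertices and the anchors in the $1$-skeleton. Lift the triangulation to the universal cover of $X^\circ$, completed by points above the $P_i$. A \emph{configuration} is a pair $(\rho,F)$, where $\rho$ is a homomorphism from $\pi_1(X^\circ)$ to the affine group of $\CC$ with linear part $\chi$, and $F$ is a $\rho$-equivariant map from the lifted vertices to $\CC$. As coordinates we use the translation parts of $\rho$ on the generators and the values of $F$ on representatives of the vertex orbits. The configurations then form a subspace of some $\CC^N$, defined by linear equations with coefficients in $\Lambda$.

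Let $V_w$ be the set of configurations in which $\rho(\delta_+),\rho(\delta_-)$ are the translations by $w,-\eta w$. It is a translate of the linear space $V_0$. Since $V_0$ is defined over the field $\mathbb Q\Lambda$, the group $V_0\cap\Lambda^N$ is a full lattice in $V_0$. Let $R$ be its covering radius. The developing map of $X$ gives a point $x\in V_1$, so that $wx\in V_w$.

Call a configuration \emph{integral} if $\rho$ takes values in $\Gamma$ and $F$ maps the points above $P_i$ into $O_{j_i}$. There is an integral point in $V_w$: take $\rho_0$, send the vertex fixed by $\gamma_i$ to $c_i$, and define $F$ in any equivariant way on the other orbits, which are free. Adding an element of $V_0\cap\Lambda^N$ preserves integrality. Hence there is an integral $y\in V_w$ with $|y-wx|\le R$.

\emph{The surface.} As $|w|\to\infty$ we have $y/w\to x$. So for large $|w|$, the configuration $y$ maps each triangle to a positively oriented triangle close to $w$ times the original. Glue these triangles as in $X$. The total angle at each interior vertex is close to its original value and is determined modulo $2\pi$ by $\chi$, so it is unchanged. The result is a $\Gamma$-surface of defect $D$.

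Anchors survive, because being embedded is an open condition on the vertices of a polygonal arc. The star of each cone point contains a conical ball of radius comparable to $|w|$, which proves (2). In case (1), each boundary circle develops to a periodic broken line whose edges are nearly parallel to its period. Attaching, on its outer side, the region between this broken line and a straight line makes the boundary geodesic.
\end{proof}

Blocks with a common circumference can be joined in a cycle.

\begin{lemma}\label{lem:chain}
Let $w=qw_0$, with $w_0\in\Lambda$ primitive and $q$ a positive integer. Any nonempty finite collection of $\Gamma$-blocks of circumference $w$ can be joined cyclically into a closed $\Gamma$-surface by flat cylinders, each of area at most $q\cdot\operatorname{area}(\CC/\Lambda)$. Lengthening one of the cylinders raises the degree by any prescribed positive multiple of $qk$.
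\end{lemma}

\begin{proof}
Think of $w$ as pointing to the right, and choose $u$ above $\mathbb Rw$ with $\Lambda=\ZZ w_0+\ZZ u$. After a rotation in $\Gamma$, the boundary $\delta_-$ of one block develops to a line $\ell$ parallel to $w$, with the block below it. The boundary $\delta_+$ of the next block develops to a parallel line $\ell'$, with the block above it. For any integer $N$ such that $\ell'+Nu$ lies above $\ell$, insert the strip between these two lines, taken modulo $\ZZ w$. The gluing maps lie in $\Gamma$. The least such $N$ gives the bound on the area, and increasing $N$ by $1$ adds $q\cdot\operatorname{area}(\CC/\Lambda)$.
\end{proof}

\subsection{Existence of blocks}
Blocks correspond to $k$-differentials with two poles of order $k$ and matching residues, whose existence is studied in \cite{GT}. We construct them directly, since we need to control the twist.

\begin{lemma}\label{lem:genus0}
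Let $m_1,\dots,m_s>-k$ be nonzero integers with sum $0$, where $s\ge2$. Put $e=\gcd(k,m_1,\dots,m_s)$ and $d=k/e$, and let $\eta\in\mu_k$. There is a block of genus $0$ with these orders, with $\operatorname{im}\chi=\mu_d$ and with twist $\eta$, unless $\eta^d=1$ and the orders are $(e,-e)$.
\end{lemma}

\begin{proof}
Put $n_i=m_i/e$. There are distinct $z_i\in\CC^*$ with $\prod z_i^{n_i}=\eta^d$. For $s=2$ this fails only if $n_1=\pm1$ and $\eta^d=1$, the excluded case. For $s\ge3$, take $z_i=\exp u_i$ with $u$ a generic point of the hyperplane $\sum n_iu_i=\log\eta^d$. This hyperplane is not parallel to any of the hyperplanes $u_i=u_j$, so the $z_i$ are distinct.

Let $\phi(z)=\prod(1-z_i/z)^{m_i/k}$, continued analytically from the branch with $\phi(\infty)=1$. Local primitives of $\phi(z)\,dz/(2\pi iz)$ define a flat structure on $\CC^*$ in which $z_i$ has order $m_i$. The image of $\chi$ is generated by the $\zeta^{m_i}$, so it is $\mu_d$. Since $\phi^d=\prod(z-z_i)^{n_i}$, every value of $\phi(0)$ lies in $\eta\mu_d$. The form has simple poles at $\infty$ and $0$, so both ends are half-infinite cylinders. Cutting them off along closed geodesics leaves a block whose boundary holonomies are the translations by $1$ and $-\phi(0)$.
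\end{proof}

\begin{proposition}\label{prop:blocks}
Let $D$ be an admissible defect with $h(D)\ge0$.
\begin{enumerate}
\item If $D$ is not exceptional, there is a block of defect $D$ for which arbitrarily long primitive vectors are allowed.
\item If every letter of $D$ has multiplicity divisible by $6$, there is a block of defect $D$ for which every $w$ is allowed.
\item If $D$ is the defect of {\rm (E)}, there is a block of defect $D$ for which every nonzero $w\in2\Lambda$ is allowed.
\end{enumerate}
\end{proposition}

\begin{proof}
For (3), apply Lemma~\ref{lem:genus0} with $\eta=\zeta$. Here $I=2\Lambda$, and the position $c_1=c_2=0$ gives $S=0$.

\emph{Part (1) for $h(D)=0$.} If $D$ is empty, take a flat cylinder. Otherwise $D$ contains a pole, so $d=k/\gcd(k,m_i)>1$. If $d=k$, then Lemma~\ref{lem:genus0} gives a block, because the orders are not $(1,-1)$. Every $w$ is allowed by Lemma~\ref{lem:S}(1).

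Let $1<d<k$, and take a block with $\eta=\zeta$. By Lemma~\ref{lem:S}(1), each position gives a coset $-S/(1-\zeta)+\mathfrak a$ of allowed vectors in $\Lambda$, where $\mathfrak a=(1-\zeta)^{-1}I$. For $(k,d)=(4,2)$ or $(6,3)$, the ideal $\mathfrak a$ has prime index $q=2$ or $3$. Choose a basis $u,v$ of $\Lambda$ with $\mathfrak a=\ZZ u+\ZZ qv$. Then every coset contains infinitely many of the primitive vectors $u+Nv$.

There remains $(k,d)=(6,2)$, where $1-\zeta$ is a unit and $\mathfrak a=2\Lambda$. Every nonzero coset of $2\Lambda$ contains arbitrarily long primitive vectors. So we are done unless $S\in2\Lambda$ for every position. In that case we use a block with $\eta=1$ instead, for which every $w$ is allowed. It exists unless the orders are $(3,-3)$.

Letters of order $\pm3$ lie in $E_1$ or $E_3$, and contribute $2c_i$ to $S$. If one of the two letters lies in $E_1$, then by \eqref{eq:orbits} its contribution can be any nonzero class modulo $2\Lambda$. So $S\notin2\Lambda$ for some position. If both lie in $E_3$, then $D$ is exceptional.

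\emph{Reductions.} Let $h(D)\ge1$. Lowering the order of a letter by $k$ means replacing $(j,a)$ by $(j,a-k_j)$, and deleting it if the order becomes $0$. A \emph{reduction} of $D$ is obtained by one of two moves:
\begin{enumerate}
\item[(R1)] lower the orders of two zeros by $k$ each;
\item[(R2)] lower by $2k$ the order of a zero of order greater than $k$.
\end{enumerate}
Since the orders sum to at least $2k$, some move applies. A reduction $D'$ is admissible, has $h(D')=h(D)-1$, and has as many orders not divisible by $k$ as $D$ has. Surgery (S1) or (S2) turns a block of defect $D'$ into one of defect $D$. It preserves $S$ and $\eta$ and can only enlarge $I$, so allowed vectors remain allowed.

\emph{Part (2).} Reduce $D$ until $h=0$. The number of orders not divisible by $k$ is $0$ or at least $6$. So the reduced defect has a block with $\eta=1$, either a flat cylinder or one given by Lemma~\ref{lem:genus0}. The surgeries give a block of defect $D$ with $\eta=1$. By Lemma~\ref{lem:S}(2), $S\in I$ for a suitable position.

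\emph{Part (1) for $h(D)\ge1$.} By induction we may assume that every reduction of $D$ is exceptional. By \eqref{eq:exc}, exactly two letters $x,y$ of $D$ have orders not divisible by $k$. Say $m_x\ge m_y$. Then $m_x>0$, since exceptional defects contain a zero.

Suppose $D$ has another letter $z$, necessarily a zero. Applying (R1) to $x,z$ gives an exceptional defect with orders $m_x-k$ and $m_y$, so $m_x+m_y\ge k$. If $y$ is a zero, apply (R1) to $x,y$. If $y$ is a pole, then $m_x>k$, and we apply (R2) to $x$. Either reduction retains $z$ and so is not exceptional, a contradiction. Hence $D=\{x,y\}$.

If $h(D)\ge2$, every reduction has $k=2$ and orders $(3,1)$. Then $D$ has orders $(7,1)$ or $(5,3)$. Both of these have a reduction with orders $(5,-1)$, a contradiction.

So $h(D)=1$ and $m_x>k$. Applying (R2) to $x$ shows that $c=|m_y|$ satisfies either $c=1$, or $c=3$ with $k=6$ and both letters in $E_3$. There are two cases.

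If $y$ is a pole, the orders are $(2k+c,-c)$. Apply (S4) to a flat cylinder to get a block with $\eta=1$. If $c=1$ then $d=k$, and if $c=3$ the position $c_1=c_2=0$ gives $S=0$. In both cases every $w$ is allowed.

If $y$ is a zero, the orders are $(2k-c,c)$, and (R1) gives $(k-c,c-k)$. This is exceptional only if $(k,c)=(2,1)$ or $(6,3)$. In the first case $D$ is the defect of (F), which is excluded. In the second the orders are $(9,3)$. Apply (S1) to the two cone points of a block with orders $(3,-3)$, making $\chi$ surjective. Every $w$ is then allowed, by Lemma~\ref{lem:S}(1).
\end{proof}

\subsection{Reduction arguments}
Two more tools are needed for a uniform bound. The first deals with large entries.

Put $M=720$. A \emph{unit} is either a collection of $M/p$ copies of one pole of order $-p$, or the empty collection, which we call the \emph{handle unit}. Since $p\le5$, the number $M/p$ is a multiple of $12$. To \emph{add a unit at a zero} of a defect is to raise the order of that zero by $M$ and to adjoin the poles of the unit. This operation and its inverse preserve admissibility. Adding the handle unit raises $h$ by $M/2k$, and adding any other unit preserves $h$.

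\begin{lemma}\label{lem:insert}
For every $L$ there is a constant $C_L$ with the following property. Let $X$ be a $\Gamma$-surface with an anchor of length less than $L$ at a zero $P$. Then any unit can be added at $P$ by cutting along the anchor and inserting a piece of area at most $C_L$. The new $\Gamma$-surface again has an anchor of the same length at $P$, and anchors disjoint from the original one remain disjoint from it.
\end{lemma}

\begin{proof}
Let $P$ belong to the $j$-th partition. Consider the defect consisting of the poles of the unit and one zero $P'$ of order $M-2k$ in the $j$-th partition. A closed flat surface with this defect exists. For the handle unit, apply (S2) repeatedly at one point of a flat torus. Otherwise the orders sum to $-2k$, and we take the sphere with the form $\prod(z-z_i)^{m_i/k}dz$.

By Lemma~\ref{lem:S}(2), $S\in I$ for some position. So Proposition~\ref{prop:round}(2) gives a closed $\Gamma$-surface $Y$ with this defect in which the ball of radius $L$ about $P'$ is an embedded cone. Fix one such $Y$ for each $j$ and each unit, and let $C_L$ bound their areas.

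The ball develops as a cyclic branched cover of a disc centred at a point of $O_j$. After applying an element of $\Gamma$, the developed anchor is an embedded arc in this disc starting at the centre. Lift it to an embedded arc in $Y$ from $P'$ to a point $Q'$ of order $0$.

Cut $X$ along the anchor and $Y$ along this arc, and glue crosswise. The gluing maps lie in $\Gamma$, and the result is connected because the arc does not separate $Y$. The full angle at $P'$ is inserted at one end of the anchor, and the full angle at $Q'$ at the other. So $P$, $P'$ and $Q'$ become one point, and the angle at $P$ grows by
\[
2\pi\Bigl(1+\frac{M-2k}{k}\Bigr)+2\pi=\frac{2\pi M}{k}.
\]
Either of the two seams serves as the new anchor.
\end{proof}

The second tool deals with additional branch points.

\begin{lemma}\label{lem:merge}
Suppose $n\ge\eps$. Replace all partitions $E_j$ with $k_j=1$ by a single partition of $n$, consisting of all their entries greater than $1$, completed by $1$'s. The new data have the same genus and error. If they are realizable, so is $E$.
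\end{lemma}

\begin{proof}
The first claim is clear. Describe a realization by a transitive tuple of permutations with product $1$. The permutation belonging to the new partition is a product of permutations with disjoint supports and the original cycle types. Replacing it by these factors preserves the product and transitivity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The nonrealizability of (A)--(F) is proved in Section~\ref{sec:non}. We prove existence with a constant depending on the type. This suffices, since Lemma~\ref{lem:merge} reduces us to the eight types with at most one entry $1$. Below, ``bounded'' means bounded in terms of the type only.

Let $D$ be the defect of $E$. If $\eps=0$, then $k\mid n$, and $E$ is realized by $\CC/\Lambda'$ for a sublattice $\Lambda'\subseteq\Lambda$ of index $n/k$. So let $\eps\ge1$. Note that $D$ has at most $\eps$ letters and that the orders of its zeros sum to at most $k\eps$. Assume first that $D$ is not exceptional.

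\emph{Step 1: removing units.} Suppose some zero has order greater than $9M$. The sum of the orders of the zeros equals $2kh+\sum_yN_yp_y$, where the pole $y$ has order $-p_y$ and multiplicity $N_y$. There are at most nine terms, so one of them exceeds $M$. Hence we can remove a unit at this zero while keeping $h\ge0$.

Repeat this until all orders are at most $9M$, and call the result $D_0$. At most $\eps$ units have been removed. Every zero that was lowered still has order greater than $8M$. \emph{Tag} it with one of the units removed from it. We regard zeros with different tags as different letters. Then $D_0$ is written in a finite alphabet depending only on the type.

\emph{Step 2: removing packets.} A \emph{packet} is one of the following:
\begin{itemize}
\item $24$ copies of one zero of this alphabet;
\item $24p$ copies of one zero of order $m$, together with $24m$ copies of one pole of order $-p$.
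\end{itemize}
There are finitely many packets, and each is admissible with $h\ge0$. Remove packets from $D_0$ for as long as this is possible while keeping $h\ge0$. Let $D_1$ be what remains.

We claim that $D_1$ has bounded size. The number of its poles is at most the sum of the orders of its zeros. So if $D_1$ is large, some zero has large multiplicity, and $2kh(D_1)+\sum_yN_yp_y$ is large. If $h(D_1)$ is large, a packet of the first kind can be removed. If some $N_y$ is large, a packet of the second kind can be removed. This proves the claim.

If $D_1$ is exceptional, then at least one packet was removed. Otherwise $D_0=D_1$ would have no tagged zero, and $D=D_0$ would be exceptional. In this case we return one packet to $D_1$, which then has more than two letters. Thus $D_0$ is the union of at most $\eps$ packets and a nonexceptional admissible defect $D_1$ with $h(D_1)\ge0$, taken from a finite list.

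\emph{Step 3: finitely many blocks.} For each possible $D_1$ fix a block as in Proposition~\ref{prop:blocks}(1), and for each packet a block as in Proposition~\ref{prop:blocks}(2). At every tagged zero of these blocks, add the unit given by its tag. For the handle unit this is done by applying (S2) $M/2k$ times, and for poles of order $-p$ by applying (S3) $M/2p$ times. The blocks now have disjoint anchors at all tagged zeros. Allowed vectors remain allowed: $k\mid M$, the twist is preserved, $I$ can only grow, and the new poles can be placed so as to contribute an element of $I$, by Lemma~\ref{lem:S}(2).

For each $D_1$, fix a primitive vector $w$ allowed for its block. Choose it so long that Proposition~\ref{prop:round}(1) applies to this block and to the blocks of all packets. Altogether we obtain a finite list of $\Gamma$-blocks. Their areas and the lengths of their anchors are therefore bounded.

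\emph{Step 4: assembly.} Take the $\Gamma$-blocks of circumference $w$ belonging to $D_1$ and to the packets of $D_0$, and join them by Lemma~\ref{lem:chain}. Then restore the remaining units of Step~1 one at a time, by Lemma~\ref{lem:insert}. The result is a closed $\Gamma$-surface of defect $D$. It is made of at most $\eps+1$ blocks, as many cylinders, and at most $\eps$ inserted pieces, all of bounded area. So its degree $n_0$ is at most $C\eps$, with $C$ bounded.

Since $w$ is primitive, lengthening one cylinder realizes all the degrees $n_0+kN$ with $N\ge0$. The degree $n$ of $E$ is congruent to $n_0$ modulo $k$. Hence $E$ is realizable if $n\ge C\eps$.

\emph{The remaining case.} If $D$ is exceptional but $E$ is not among (A)--(F), then $E=[2^*][3^*][3,9,6^*]$ with $12\mid n$. By Propositions~\ref{prop:blocks}(3) and~\ref{prop:round}(1), there is a $\Gamma$-block of defect $D$ and circumference $2w_0$ with $w_0$ primitive. Lemma~\ref{lem:chain} gives realizations in all degrees $n_0+12N$ for some $n_0$, and $12\mid n_0$ by Theorem~\ref{thm:E} below. Enlarging $C$ completes the proof. \qed

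\subsection{Almost-regular dessins}
\begin{proof}[Proof of Theorem~\ref{thm:dessins}]
We may assume $\eps\ge1$. For a fixed defect with $h=0$, Section~\ref{sec:proof} realizes all but finitely many of the members in question by tori $X_N=B\cup Z_N$. Here $B$ is a fixed connected surface with two boundary circles, and $Z_N$ is the cylinder of Lemma~\ref{lem:chain} lengthened $N$ times. Since $X_N$ is a torus, $B$ is an annulus.

For a suitable fixed $N_0$, the cylinder $Z_N$ also embeds in the torus
\[
T_N=\CC/\bigl(\ZZ w+\ZZ(N+N_0)u\bigr),
\]
compatibly with the maps to $\PP^1$. Its complement there is an annulus of area independent of $N$, and the covering $T_N\to\PP^1$ has error $0$. The identity of $Z_N$ extends to an orientation-preserving homeomorphism $X_N\to T_N$.

Draw both dessins as preimages of the same star tree, with edges of finite length. They agree on $Z_N$. In each of them, the edges and vertices not contained in the interior of $Z_N$ lie within a bounded distance of the complementary annulus, so their number is bounded independently of $N$. Removing those of the first dessin and adding those of the second is the required change.
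\end{proof}

\section{Realizability on the sphere}\label{sec:sphere}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $D$ be the defect of the family. Its orders sum to $-2k$, so the form $\prod(z-z_i)^{m_i/k}dz$, with distinct $z_i\in\CC$, defines a flat sphere of defect $D$. On any such sphere the image of $\chi$ is generated by the $\zeta^{m_i}$. Thus $d=k/\gcd(k,m_i)$ depends only on $D$, and $d>1$ because $D$ contains a pole.

If $S\in I$ for some position, Proposition~\ref{prop:round}(2) gives realizations of arbitrarily large area, hence in infinitely many degrees. Otherwise there is no realization, by Proposition~\ref{prop:round}(3). If $d=k$, then $S\in I$ by Lemma~\ref{lem:S}(1). We compute $S$ in the three remaining cases, using \eqref{eq:orbits}.

\emph{The case $(k,d)=(4,2)$.} This means that all entries of $E_2$ and $E_3$ are even, and $I=2\Lambda$. Modulo $I$, each odd entry of $E_1$ contributes $1$ or $i$, as we choose. Each entry of $E_3$ congruent to $2$ modulo $4$ contributes $1+i$, and all other entries contribute $0$. So $E_3$ contributes $(1+i)n/2$ in total. The number of odd entries of $E_1$ is even. If it is positive, their total contribution can be made $0$ or $1+i$. Hence $S\in I$ is impossible exactly in case (i).

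\emph{The case $(k,d)=(6,2)$.} This means that all entries of $E_2$ and $E_3$ are divisible by $3$, and $\Lambda/I\cong(\ZZ/2)^2$. Each odd entry of $E_1$ contributes an arbitrary nonzero class, and all other entries contribute $0$. The sum can be made $0$ unless there is exactly one odd entry. This is case (ii).

\emph{The case $(k,d)=(6,3)$.} This means that all entries of $E_1$ and $E_3$ are even, and $\Lambda/I\cong\ZZ/3$. Each entry of $E_2$ not divisible by $3$ contributes an arbitrary nonzero class, and all other entries contribute $0$. The sum can be made $0$ unless there is exactly one such entry. This is case (iii).
\end{proof}

\section{Proofs of nonexistence}\label{sec:non}

For completeness we first recall why the known exceptions do not occur. The argument in genus $1$ is that of \cite{IKRSS,CZ}, and the statement used in genus $2$ is due to Masur--Smillie \cite{MS}.

\begin{proposition}\label{prop:known}
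The data {\rm (A)--(D)} and {\rm (F)} are not realizable in any degree.
\end{proposition}

\begin{proof}
The differential $(dz)^k$ is $\Gamma$-invariant. So on a closed $\Gamma$-surface it defines a meromorphic $k$-differential with divisor $\sum m_iP_i$. In cases (A)--(D), dividing by the $k$-th power of a holomorphic $1$-form gives a function with a single simple pole on a curve of genus $1$, which is impossible.

In case (F) we get a holomorphic quadratic differential with divisor $3P+Q$ on a curve of genus $2$, where $P\ne Q$. Every holomorphic quadratic differential in genus $2$ is a product of two holomorphic $1$-forms. So both $2P$ and $P+Q$ are canonical divisors. Then $P$ and $Q$ are linearly equivalent, which is again impossible.
\end{proof}

For (E) the differential exists, and the obstruction comes from the tetrahedral covering instead. Comparison with Galois coverings of the sphere is also used to prove nonrealizability by Pakovich \cite{Pak}.

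\begin{theorem}\label{thm:E}
If $[2^*][3^*][3,9,6^*]$ is realizable in degree $n$, then $12\mid n$.
\end{theorem}

\begin{proof}
Let $f:X\to\PP^1$ be a realization, so that $X$ is a torus. It corresponds to a subgroup $G_0$ of index $n$ in $G=\pi_1(\PP^1\setminus\{p_1,p_2,p_3\})$. The tetrahedral covering gives a surjection $\theta$ from $G$ onto the alternating group $\mathfrak A_4$, which sends the loops around $p_1,p_2,p_3$ to elements of orders $2,3,3$.

The ramification indices of $f$ over these three points are divisible by $2,3,3$ respectively. Hence $\theta$ kills the loops around the punctures of $X$, and $\theta|_{G_0}$ factors through $\pi_1(X)\cong\ZZ^2$. So $H=\theta(G_0)$ is abelian, and its index in $\mathfrak A_4$ divides $n$. An abelian subgroup of $\mathfrak A_4$ either has order $3$ or lies in the Klein four-group $V$.

Suppose $H\subseteq V$. Then $f$ factors as $X\to\PP^1\to\PP^1$, where the second map is the cyclic covering of degree $3$ branched over $p_2$ and $p_3$. The first map has ramification $[2^*]$ over each of the three preimages of $p_1$. It is unramified over the preimage of $p_2$, and has ramification $[1,3,2^*]$ over the preimage of $p_3$. It therefore realizes (A), contradicting Proposition~\ref{prop:known}.

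So $H$ has order $3$, and $4\mid n$. Since $3\mid n$ as well, the theorem follows.
\end{proof}

\end{document}
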